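\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathsf Q}
\newcommand{\vt}{\vartheta}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\allowdisplaybreaks

\begin{document}

\title{Failure of the viscous-plastic limit of the elastic-viscous-plastic sea-ice model, and the threshold for its validity}
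\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elastic-viscous-plastic (EVP) sea-ice model was designed to approximate Hibler's viscous-plastic model, which it formally recovers as the elastic modulus $\E$ tends to infinity. We prove that this limit fails in general, both for the original EVP model and for its globally well-posed Voigt regularisation. For any viscosity cutoff $\epsilon\ge0$, we construct smooth solutions, with fixed well-prepared initial data and forces converging in $C^\infty$, whose velocities converge uniformly to a field that does not solve Hibler's model. The defect is produced by self-excited elastic waves. Without cutoff there is a second obstruction: under a fixed smooth force, initially stress-free Voigt-EVP ice stays at rest in the limit, while Hibler's ice moves. Finally, we show that a Kelvin-Voigt regularisation of length $\beta\to0$ restores convergence, for data of any size, provided that $\E\beta^2\epsilon^2\ge P^2$, where $P$ is the ice strength. For fixed $\epsilon$ and power-law scalings of $\beta$, this condition is sharp up to an absolute constant.
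\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 35Q86 (primary), 35B25, 35B32, 35B35, 74C10, 74J30, 86A40 (secondary)

\section{Introduction}
\subsection{Formulation of the models}

Many climate models describe sea ice by the viscous-plastic rheology of Hibler \cite{hibler}, but compute it with the elastic-viscous-plastic (EVP) model of Hunke and Dukowicz \cite{hunke}, in which the stress is relaxed by an artificial elasticity. Boutros, Liu, Thomas and Titi \cite{bltt,bltt2} proved that two regularisations of the EVP model are globally well-posed. They pointed out in \cite[Section 1.4]{bltt} that it is not known whether the EVP model approximates Hibler's model when the elastic modulus tends to infinity. The purpose of this paper is to answer this question.

As in \cite{bltt,bltt2}, we work on $\T^2=(\R/\mathbb Z)^2$, with unit mass, constant ice strength $P>0$, a yield ellipse of aspect ratio $2$, and no advection. The velocity $u$ and the symmetric stress $\sigma$ solve
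\begin{subequations}\label{evp}
\begin{gather}
\partial_t(u-\beta^2\Delta u)=\nabla\cdot\sigma+F(u)+f,\\
\frac1\E\partial_t(\sigma-\alpha^2\Delta\sigma)+\frac{4\mathcal D_\epsilon}{P}\Big(\sigma-\frac12\Tr\sigma\,\mathbb I_2\Big)+\frac{\mathcal D_\epsilon}{2P}\Tr\sigma\,\mathbb I_2+\frac{\mathcal D_\epsilon}{2}\mathbb I_2=D(u).
\end{gather}
\end{subequations}
Here $D(u)$ is the symmetric gradient, and
\[
\mathcal D_\epsilon=\Big(\tfrac12\big|D(u)-\tfrac12\Tr D(u)\,\mathbb I_2\big|^2+|\Tr D(u)|^2+\epsilon^2\Big)^{1/2}
\]
is Hibler's strain rate with cutoff $\epsilon\ge0$. The given force $f$ collects the wind stress and the tilt of the sea surface. The ocean drag and the Coriolis force are
\[
F(u)=c\,|U_w-u|\big[(U_w-u)\cos\theta+(U_w-u)^\perp\sin\theta\big]+\Omega u^\perp ,
\]
where $c>0$, $\theta\in[0,\frac\pi4]$, $\Omega\in\R$ and $U_w\in C([0,T];W^{1,\infty})$. System \eqref{evp} contains the \emph{original EVP model} ($\alpha=\beta=0$), the \emph{Voigt-EVP model} of \cite{bltt} ($\alpha>0=\beta$) and the \emph{Kelvin-Voigt EVP model} of \cite{bltt2} ($\beta>0=\alpha$).

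It is convenient to change variables. Dividing $u,U_w,\sigma,f,\epsilon$ by $P/2$, and multiplying $c$ by $P/2$, reduces matters to $P=2$. We use these units everywhere except in the statements of the main results. Put $\delta=2/\E$, $M=\operatorname{diag}(1,4,4)$ and
\[
z=\big(1+\tfrac12\Tr\sigma,\ \sigma_{11}-\sigma_{22},\ 2\sigma_{12}\big),\qquad
\Lambda u=\big(D_{11}+D_{22},\ \tfrac12(D_{11}-D_{22}),\ D_{12}\big).
\]
With $|w|_\epsilon=(|w|^2+\epsilon^2)^{1/2}$ we have $\mathcal D_\epsilon=|\Lambda u|_\epsilon$ and $\nabla\cdot\sigma=-\Lambda^*z$, and the yield set is $\{|z|\le1\}$. System \eqref{evp} becomes
\begin{subequations}\label{sys}
\begin{gather}
B\partial_tu+\Lambda^*z=F(u)+f,\qquad B=1-\beta^2\Delta,\label{mom}\\
\delta L\partial_tz=M\big(\Lambda u-|\Lambda u|_\epsilon z\big),\qquad L=1-\alpha^2\Delta.\label{str}
\end{gather}
\end{subequations}
\emph{Hibler's model} is the formal limit $\delta,\beta\to0$, namely
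\begin{equation}\label{hib}
\partial_tv+\Lambda^*s=F(v)+f,\qquad s\in\partial|\cdot|_\epsilon(\Lambda v).
\end{equation}
Thus $s=s(\Lambda v)$, with $s(w)\coloneqq w/|w|_\epsilon$, unless $\epsilon=0$ and $\Lambda v=0$, in which case only $|s|\le1$ is required. This problem is monotone and its velocity is unique (Lemma \ref{lem:hib}).

\subsection{An instability of plastic flow}\label{sec:lin}

The symbol of $\Lambda$ is the $3\times2$ matrix $G_\xi$ given by
\[
G_\xi b=\big(\xi_1b_1+\xi_2b_2,\ \tfrac12(\xi_1b_1-\xi_2b_2),\ \tfrac12(\xi_1b_2+\xi_2b_1)\big).
\]
We write $G=G_{e_1}$ and $g=Ge_1=(1,\frac12,0)$. For a strain rate $\bar w\ne0$, set $d=|\bar w|_\epsilon$, $s=\bar w/d$, $\Q=I-s\otimes s$, $c_i=g_i(\Q g)_i$, $h_0=c_1+c_2$, $h_1=c_1+4c_2$, and
\[
H(\lambda)=g\cdot(\lambda+dM)^{-1}M\Q g=\frac{c_1}{\lambda+d}+\frac{4c_2}{\lambda+4d}.
\]
Let $\bar w_3=0$. We ignore $F$ and linearise \eqref{sys} about the uniform flow with strain rate $\bar w$ and Hibler's stress $s$. A longitudinal wave proportional to $\exp(ikx_1+\lambda t/\delta_k)$ exists when $\lambda+\kappa_kH(\lambda)=0$, where
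\begin{equation}\label{kappak}
\delta_k=\delta(1+\alpha^2k^2),\qquad \kappa_k=\frac{\delta k^2(1+\alpha^2k^2)}{1+\beta^2k^2}.
\end{equation}
A direct computation gives
\begin{equation}\label{poly}
(\lambda+d)(\lambda+4d)\big(\lambda+\kappa H(\lambda)\big)=\lambda^3+5d\lambda^2+(4d^2+\kappa h_1)\lambda+4\kappa dh_0 .
\end{equation}
If $h_1<0<h_0$, two roots enter the right half-plane, through $\pm i\omega$, as $\kappa$ increases past the value given by
\begin{equation}\label{hopf}
\kappa=\frac{20d^2}{4h_0-5h_1},\qquad \omega^2=\frac45\kappa h_0=4d^2+\kappa h_1 .
\end{equation}
We shall see that such $\bar w$ exist. If $\beta=0$, then $\kappa_k$ is unbounded in $k$, so this instability is present for every $\E$ and every $\alpha$. If $\alpha=0<\beta$, then $\sup_k\kappa_k=2/(\E\beta^2)$. Since $d\ge\epsilon$, this suggests that the relevant parameter is $\E\beta^2\epsilon^2$.

\begin{remark}
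A formal linear ill-posedness of a one-dimensional EVP model was found in \cite[Section 1.2]{bltt}. It occurs at stresses away from Hibler's constitutive law and is absent when that law holds. The instability above occurs at Hibler's stress itself, and it survives the Voigt regularisation.
\end{remark}

\subsection{The main results of this paper}

We fix $T>0$ and let the regularisation lengths follow power laws,
\begin{equation}\label{power}
\alpha=\alpha_0\E^{-p},\quad\beta=\beta_0\E^{-q},\qquad \alpha_0,\beta_0,p\ge0,\quad q>0,\quad\alpha_0\beta_0=0 .
\end{equation}
This includes the original model and the Voigt-EVP model with fixed $\alpha$. Our first result shows that the instability changes the limiting velocity by an amount of order one.

\begin{theorem}\label{thm:waves}
There is an absolute constant $c_*>0$ with the following property. Let $\epsilon\ge0$, let $U_w=0$, and assume \eqref{power}. Suppose that $\beta_0=0$, or $q>\frac12$, or $q=\frac12$ and $\beta_0^2\epsilon^2\le c_*P^2$. Then there are smooth $u_0$, $f$, $f_\E$, $u_\infty$ and, for all large $\E$, smooth solutions $(u_\E,\sigma_\E)$ of \eqref{evp} on $\T^2\times[0,T]$ with force $f_\E$, such that:
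\begin{enumerate}[label=(\roman*)]
\item $u_\E(0)=u_0$, $D(u_0)$ vanishes nowhere, and $\sigma_\E(0)$ is Hibler's stress for $u_0$;
\item $f_\E\to f$ in $C^\infty(\T^2\times[0,T])$ and $u_\E\to u_\infty$ uniformly, as $\E\to\infty$;
\item $u_\infty$ is not the solution of Hibler's model with cutoff $\epsilon$, initial velocity $u_0$ and force $f$.
\end{enumerate}
\end{theorem}

Without cutoff there is a second obstruction, which involves no waves. The EVP stress remembers its initial value, and it can come to rest outside the yield set.

\begin{theorem}\label{thm:memory}
Let $\epsilon=0$, $U_w=0$, $u_0=0$ and $\sigma_0=0$.
\begin{enumerate}[label=(\roman*)]
\item Let $\beta=\theta=\Omega=0$. There is $\alpha_*>0$ such that for each $\alpha\in(0,\alpha_*]$ there is a smooth force $f$, independent of $\E$, for which the solution of the Voigt-EVP model satisfies
\[
\sup_{t\in[0,T]}\|u_\E(t)\|_{H^1}\le C/\E\qquad\text{for all large }\E,
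\]
whereas the solution of Hibler's model is not identically zero.
\item If $\alpha=0$ and $\beta=\beta(\E)\in[0,1]$, the same conclusion holds for smooth solutions of \eqref{evp} with forces $f_\E=f+O(1/\E)$ in $C^\infty$.
\end{enumerate}
\end{theorem}

Both obstructions disappear when $\E\beta^2\epsilon^2$ is not small.

\begin{theorem}\label{thm:conv}
Let $K\ge1$. Let $v$ solve Hibler's model with cutoff $\epsilon_*\in[0,K]$ and data $(v_0,f)$. Let $(u,\sigma)$ solve \eqref{evp} with $\alpha=0$, $\beta\in(0,1]$, cutoff $\epsilon\in(0,K]$ and data $(u_0,\sigma_0,\tilde f)$. Assume that $\|v_0\|_{H^1}$, $\|u_0\|_{H^1}$, $\|\sigma_0\|_{L^\infty}$, $\|f\|_{L^2H^1}$ and $\|\tilde f\|_{L^2L^2}$ are at most $K$. If
\begin{equation}\label{cond}
\E\beta^2\epsilon^2\ge P^2,
\end{equation}
then, with $C$ depending only on $K,T,P$ and $F$,
\[
\sup_{t\in[0,T]}\|u(t)-v(t)\|_{L^2}\le C\Big(\beta^{1/4}+|\epsilon-\epsilon_*|^{1/2}+\|u_0-v_0\|_{L^2}+\|\tilde f-f\|_{L^2L^2}\Big).
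\]
\end{theorem}

Taking $\epsilon_*=0$, we obtain convergence to Hibler's model without cutoff whenever $\beta,\epsilon\to0$ subject to \eqref{cond}.

We say that \eqref{evp} \emph{approximates Hibler's model} if the following holds for all smooth initial data with $\sigma_0$ in the yield set and all forces $f_\E\to f$ in $C^\infty$: every family of smooth solutions on $[0,T]$ has velocities that converge in $L^2(\T^2\times(0,T))$ to Hibler's velocity. The three theorems combine as follows.

\begin{corollary}
Fix $\epsilon\ge0$, let $U_w=0$, assume \eqref{power}, and let $\mathcal L=\lim_{\E\to\infty}\E\beta^2\epsilon^2/P^2\in[0,\infty]$. System \eqref{evp} approximates Hibler's model if $\mathcal L\ge1$, and does not if $\mathcal L\le c_*$. In particular, neither the original EVP model nor the Voigt-EVP model approximates Hibler's model, whatever the cutoff.
\end{corollary}

\begin{remark}
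When $\alpha+\beta>0$, the solutions in Theorems \ref{thm:waves} and \ref{thm:memory} are the unique ones for their data. For $\beta>0$ see Lemma \ref{lem:kv}. For $\alpha>0$, uniqueness in $C([0,T];H^2\times H^3)$ is the difference estimate of \cite[Sections 3.3 and 4]{bltt}. That estimate is written for a simplified strain rate, but it uses only that $\mathcal D_\epsilon$ is a Lipschitz function of $\nabla u$; see also \cite[Section 5]{bltt}.
\end{remark}

\subsection{Overview of the literature}
\subsubsection*{The sea-ice modelling literature}
Discrepancies between EVP and viscous-plastic computations are well documented. They include noisy deformation fields, weaker ice, artificial deformation bands and very slow convergence \cite{losch,lemieux,bouillon}. Residual elastic waves and stresses outside the yield curve were discussed in \cite{hunke2001}. These observations led to modified schemes in which the elastic relaxation acts as an iteration in pseudo-time \cite{lemieux,bouillon,kimmritz}. All of these works concern discrete schemes. Our results show that a discrepancy is already present in the continuous equations of \cite{hunke}.

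\subsubsection*{The mathematical analysis literature}
Local well-posedness for regularised versions of Hibler's coupled model was proved in \cite{ltt,bdhh}. Global solutions of the momentum equation were constructed in \cite{dingel} with cutoff and in \cite{denk,schneider} without it; see \cite{ltt2} for a one-dimensional model with advection. The works closest to ours are \cite{bltt,bltt2}, which treat \eqref{evp} at fixed $\E$. A rigorous study of linear ill-posedness is announced in \cite{bltt}. We know of no earlier theorem, positive or negative, on the limit $\E\to\infty$.

Our proofs use several classical ideas. The waves are constructed as in the Hopf bifurcation theorem of Crandall and Rabinowitz \cite{cr}, and are modulated by a two-scale expansion in the manner of Whitham \cite{whitham}. Absorbing a residual into a convergent family of forces is familiar from work on anomalous dissipation, such as \cite{bdl}. The proof of Theorem \ref{thm:memory} applies the relative entropy method \cite{dafermos} to a second-order energy of the kind used by Krej\v c\'\i\ \cite{krejci} for wave equations with hysteresis.

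\smallskip
Section \ref{sec:prel} collects preliminary facts. In Section \ref{sec:profile} we construct the waves, and in Section \ref{sec:waves} we use them to prove Theorem \ref{thm:waves}. Theorems \ref{thm:memory} and \ref{thm:conv} are proved in Sections \ref{sec:memory} and \ref{sec:conv}. Section \ref{sec:concl} discusses the scope of the results.

\section{Preliminaries}\label{sec:prel}

We write $A\lesssim A'$ for $A\le CA'$ with $C$ independent of $\E$. Since $|G_\xi b|^2=|\xi\cdot b|^2+\frac14|\xi|^2|b|^2$, each $G_\xi$ with $\xi\ne0$ is injective, and
\begin{equation}\label{korn}
\|\Lambda u\|_{L^2}^2\le\tfrac54\|\nabla u\|_{L^2}^2 .
\end{equation}
With $n=V/|V|$, the derivative of $V\mapsto|V|(V\cos\theta+V^\perp\sin\theta)$ has the quadratic form
\[
b\mapsto|V|\big[(|b|^2+(n\cdot b)^2)\cos\theta+(n\cdot b)(n^\perp\cdot b)\sin\theta\big],
\]
which is nonnegative for $\theta\in[0,\frac\pi4]$. Hence
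\begin{equation}\label{drag}
(F(u)-F(v))\cdot(u-v)\le0,\qquad F(u)\cdot u\le C-\tfrac c2|u|^3 .
\end{equation}

The next two lemmas are variants of results in \cite{dingel,denk} and \cite{bltt2}. We include short proofs adapted to our setting.

\begin{lemma}\label{lem:hib}
Let $\epsilon\in[0,K]$, $v_0\in H^1$ and $f\in L^2(0,T;H^1)$. Then \eqref{hib} has a solution with $v(0)=v_0$, $v\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ and $s\in L^\infty$. The velocity is unique in this class, and its norm is bounded independently of $\epsilon$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{drag} and the monotonicity of the subdifferential. For existence, let $v_N$ be the Fourier-Galerkin approximation with cutoff $\epsilon+1/N$ and stress $s_N$. We test with $v_N-\Delta v_N$. The stress contributes a nonnegative term, by convexity, and \eqref{drag} gives $\partial_j[F(v_N)]\cdot\partial_jv_N\le C(1+|v_N|)|\partial_jv_N|$. So $v_N$ is bounded in $L^\infty H^1$. Testing with $\partial_tv_N$ then bounds $\partial_tv_N$ in $L^2L^2$.

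Along a subsequence, $v_N\to v$ in $C([0,T];L^4)$ and $s_N\overset*\rightharpoonup s$, and the equation passes to the limit. The energy identities for $v_N$ and $v$ give $\iint s_N\cdot\Lambda v_N\to\iint s\cdot\Lambda v$. Weak lower semicontinuity now yields $\iint(|w|_\epsilon-|\Lambda v|_\epsilon-s\cdot(w-\Lambda v))\ge0$ for all $w\in L^2$, which is the inclusion in \eqref{hib}.
\end{proof}

\begin{lemma}\label{lem:kv}
Let $\alpha=0<\beta$, $u_0\in H^1$, $z_0\in L^\infty$ and $f\in L^2(0,T;L^2)$. Then \eqref{sys} has a unique solution with $u\in H^1(0,T;H^1)$ and $z\in L^\infty\cap W^{1,\infty}(0,T;L^2)$. It satisfies
\begin{equation}\label{energy}
\frac12\ddt\int\big(|u|^2+\beta^2|\nabla u|^2+\delta z\cdot M^{-1}z\big)+\int|\Lambda u|_\epsilon|z|^2=\int(F(u)+f)\cdot u .
\end{equation}
\end{lemma}

\begin{proof}
For given $u$, equation \eqref{str} is a linear ODE at almost every $x$, and
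\[
\tfrac\delta2\partial_t(z\cdot M^{-1}z)\le|\Lambda u|_\epsilon|z|(1-|z|).
\]
Hence $|z|\le2\max(1,|z_0|)$; a bound of this type was first observed in \cite{bltt2}. The same computation for differences shows that $u\mapsto z$ is Lipschitz from $L^1H^1$ to $C([0,T];L^2)$. The operator $B^{-1}\Lambda^*$ maps $L^2$ to $H^1$, and $F$ is locally Lipschitz from $H^1$ to $L^2$. The contraction principle therefore gives a unique local solution. Testing with $u$ and $M^{-1}z$ gives \eqref{energy}, which extends the solution to $[0,T]$.
\end{proof}

\section{Self-excited waves}\label{sec:profile}

The waves will travel along $e_1$, on top of a flow that depends on $y=\nu\cdot x$, where $\nu=(2,1)$. The strain rate of such a flow has the form $\bar w=G_\nu b$ with $b\in\R^2$. We regard $d,s,\Q,h_0,h_1,H$ from Section \ref{sec:lin} as functions of $b$.

\subsection{The background state}

For $\varrho>0$ let $b_*=\varrho(4,-2)/\sqrt{61}$, so that $G_\nu b_*=\varrho(6,5,0)/\sqrt{61}$. Let $\kappa$ and $\omega>0$ be the constants defined by \eqref{hopf} at $b=b_*$.

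\begin{lemma}\label{lem:base}
There is an absolute constant $\eta_0>0$ such that the following holds at $b=b_*$ whenever $0\le\epsilon\le\eta_0\varrho$.
\begin{enumerate}[label=(\alph*)]
\item $h_1<0<h_0$ and $\omega^2<\kappa\le15\varrho^2$.
\item The map $b\mapsto i\omega+\kappa H(i\omega)\in\mathbb C$ vanishes, and its derivative has real rank two.
\item $\Sigma\coloneqq-\frac12\Big(\frac{|s|^2h_0}{2d}+(g\cdot s)\re\big[s\cdot(i\omega+dM)^{-1}M\Q g\big]\Big)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity and continuity it suffices to take $\varrho=1$ and $\epsilon=0$. Then $d=1$,
\[
(g\cdot s)s=\big(\tfrac{51}{61},\tfrac{85}{122},0\big),\quad \Q g=\big(\tfrac{10}{61},-\tfrac{12}{61},0\big),\quad h_0=\tfrac4{61},\quad h_1=-\tfrac{14}{61},\quad\kappa=\tfrac{610}{43},\quad\omega^2=\tfrac{32}{43}.
\]
This proves (a). At $\lambda=i\omega$, the polynomial \eqref{poly} equals
\[
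d(4\kappa h_0-5\omega^2)+i\omega(4d^2+\kappa h_1-\omega^2),
\]
and both brackets vanish at $b_*$, for every $\epsilon$. So we must show that $b\mapsto(h_0,4d^2+\kappa h_1)$ has rank two. Its radial derivative is $(0,8)$, because $h_0$ and $h_1$ are homogeneous of degree zero. The derivative of $h_0=|g|^2-(g\cdot s)^2$ in the direction $\dot b$ is $-2(g\cdot s)\,\Q g\cdot G_\nu\dot b$. This is not identically zero, since the first two components of $G_\nu\dot b$ are arbitrary. This proves (b). Finally, $\re\frac{m}{i\omega+m}$ equals $\frac{43}{75}$ for $m=1$ and $\frac{43}{45}$ for $m=4$. Therefore
\[
\Sigma=-\frac12\Big(\frac2{61}+\frac{510}{3721}\Big(\frac{43}{75}-\frac{43}{45}\Big)\Big)=\frac{547}{55815}>0.\qedhere
\]
\end{proof}

\subsection{The profile equations}

Let $\vt\in\R/2\pi\mathbb Z$ be the fast variable. We write $\langle\cdot\rangle$ for the mean in $\vt$, $\Pi=1-\langle\cdot\rangle$, and $\dot H^1$ for the $H^1$ functions of $\vt$ with zero mean. Fix $\gamma,\gamma'\in[0,1]$ and put
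\[
\widehat L=1-\gamma-\gamma\partial_\vt^2,\qquad\widehat B=1-\gamma'-\gamma'\partial_\vt^2 .
\]
Their symbols $l_j$ and $l_j'$ are at least $1$ for $j\ne0$. The unknown is
\[
X=(b,\bar z,W,Z)\in\R^2\times\R^3\times(\dot H^1)^2\times(\dot H^1)^3 .
\]
For an amplitude $a\in\R$ we set
\[
w=G_\nu b+aGW,\qquad z=\bar z+aZ,\qquad N=GW-a^{-1}\Pi(|w|_\epsilon z).
\]
By Taylor's formula, $N$ extends smoothly to $a=0$ when $b$ is near $b_*$. We want the three expressions
\begin{equation}\label{prof}
\frac\omega\kappa\widehat BW-G^\top\partial_\vt Z,\qquad\omega\widehat L\partial_\vt Z-MN,\qquad\langle|w|_\epsilon z\rangle-G_\nu b
\end{equation}
to vanish. Applying to them the invertible operator
\[
\mathcal S(r_1,r_2,r_3)=\Big(\frac\kappa\omega\widehat B^{-1}\big(r_1+\omega^{-1}\widehat L^{-1}G^\top r_2\big),\ (\omega\widehat L\partial_\vt)^{-1}r_2,\ r_3\Big),
\]
we obtain
\[
\mathcal G(X,a)=\Big(W-\frac\kappa{\omega^2}(\widehat B\widehat L)^{-1}G^\top MN,\ \ Z-(\omega\widehat L\partial_\vt)^{-1}MN,\ \ \langle|w|_\epsilon z\rangle-G_\nu b\Big).
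\]
Since $H^1$ is an algebra, $\mathcal G$ is a smooth map into $(\dot H^1)^2\times(\dot H^1)^3\times\R^3$. Define, with $s,d,\Q$ evaluated at $b_*$,
\[
X_*=\Big(b_*,\ s,\ e_1\cos\vt,\ \re\big[e^{i\vt}(i\omega+dM)^{-1}M\Q g\big]\Big).
\]

\begin{proposition}\label{prop:prof}
Let $\epsilon\le\eta_0\varrho$. For $(a,R,A)$ near $(0,0,\frac12)$, with $A\in\mathbb C$, the system
\[
\mathcal G(X,a)=R,\qquad\langle e^{-i\vt}W\cdot e_1\rangle=A
\]
has a unique solution $X=\Phi(a,R,A)$ near $X_*$. The map $\Phi$ is smooth and $\Phi(0,0,\frac12)=X_*$. For $R=0$ and $A=\frac12$, the solution satisfies
\begin{equation}\label{defect}
G_\nu b\cdot\big(\bar z-s(G_\nu b)\big)=\Sigma a^2+O(a^3).
\end{equation}
\end{proposition}

\begin{proof}
Let $a=0$. The third component of $\mathcal G$ is $d\bar z-G_\nu b$, which determines $\bar z$ in terms of $b$. When it vanishes, $N=\Q GW-dZ$, and the other equations decouple into Fourier modes. Put $\lambda_j=i\omega jl_j$ and $\mu_j=\kappa/(\omega^2l_jl_j')$. The second equation determines $\widehat Z_j$ through the matrix $(1+dM/\lambda_j)^{-1}$, which is bounded uniformly in $j$. The first equation then becomes $\mathfrak E_j(b)\widehat W_j=0$, where
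\[
\mathfrak E_j(b)=I-\mu_j\lambda_jG^\top(\lambda_j+dM)^{-1}M\Q G .
\]
The upper left entry of $\mathfrak E_1(b)$ is $1+\kappa H(i\omega)/(i\omega)$ for every $b$. At $b_*$ we have $s_3=0$, and hence
\[
\mathfrak E_j(b_*)=\operatorname{diag}\Big(1-\mu_j\lambda_jH(\lambda_j),\ 1-\frac{\mu_j\lambda_j}{\lambda_j+4d}\Big).
\]
In particular $\mathcal G(X_*,0)=0$.

We claim that $\mathfrak E_j(b_*)^{-1}$ is bounded uniformly for $j\ge2$. The second diagonal entry is not real, for any $j\ge1$. The first has imaginary part $-\mu_j\tau\re H(i\tau)$ with $\tau=|\lambda_j|$, where
\[
\re H(i\tau)=\frac{d\,[(c_1+16c_2)\tau^2+16d^2h_0]}{(\tau^2+d^2)(\tau^2+16d^2)} .
\]
The numerator is a nonzero affine function of $\tau^2$ that vanishes at $\tau=\omega$. It therefore does not vanish for $j\ge2$, where $\tau>\omega$. As $j\to\infty$, the two entries tend to $1-\mu_\infty h_1$ and $1-\mu_\infty$, with $\mu_\infty\in\{0,\kappa/\omega^2\}$. Both limits are nonzero by Lemma \ref{lem:base}(a). This proves the claim.

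Now linearise at $X_*$, denoting increments by dots. Since $X_*$ contains only the modes $\pm1$, the increments $\dot b$ and $\dot{\bar z}$ do not enter the modes $|j|\ge2$. These modes are solved, with a bound in $H^1$, by the claim. The first mode $\dot W_1\in\mathbb C^2$ of $\dot W$ satisfies
\[
\mathfrak E_1(b_*)\dot W_1+\tfrac12\big(\partial_b\mathfrak E_1(b_*)\dot b\big)e_1=\text{given}.
\]
By Lemma \ref{lem:base}(b), the first row determines $\dot b\in\R^2$. The second row determines $\dot W_1\cdot e_2$, and the normalisation determines $\dot W_1\cdot e_1$. So the linearisation is an isomorphism, and the implicit function theorem gives $\Phi$.

For \eqref{defect}, put $V=GW$. With $d,s,\Q$ evaluated at $b$,
\[
|w|_\epsilon=d+a\,s\cdot V+\frac{a^2}{2d}V\cdot\Q V+O(a^3).
\]
The equation $\langle|w|_\epsilon z\rangle=ds$ therefore gives
\[
d(\bar z-s)=-a^2\Big(\frac{\langle V\cdot\Q V\rangle}{2d}s+\langle(s\cdot V)Z\rangle\Big)+O(a^3).
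\]
We take the scalar product with $s$ and insert $X=X_*+O(a)$. Since $g\cdot\Q g=h_0$, the result is \eqref{defect}.
\end{proof}

\begin{remark}\label{rem:smooth}
We write $\Phi(a,R)=\Phi(a,R,\frac12)$ and shrink the neighbourhood so that every derivative of $\Phi$ is bounded on it. This is possible because the derivatives of $\mathcal G$ and the inverse of its linearisation are bounded near $(X_*,0)$. By uniqueness, for small $\varphi$,
\[
\Phi(a,R)(\cdot+\varphi)=\Phi\big(a,R(\cdot+\varphi),\tfrac12e^{i\varphi}\big).
\]
Derivatives in $\vt$ can thus be estimated by the chain rule, like derivatives in parameters. Consequently, if $a(y,t)$ and $R(y,t,\vt)$ are smooth and take values in this neighbourhood, then $\Phi(a,R)$ is smooth in $(y,t,\vt)$. On sets bounded in $C^\infty$, the map $(a,R)\mapsto\Phi(a,R)$ is bounded and Lipschitz from $C^{m+1}$ to $C^m$, for every $m$.
\end{remark}

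\section{Proof of Theorem \ref{thm:waves}}\label{sec:waves}

We switch on the waves of Proposition \ref{prop:prof} in a small region of space-time and correct them to all orders. By \eqref{defect}, their mean stress differs from Hibler's stress.

\subsection{Choice of the scales and of the amplitude}

Let $c_*=\eta_0^2/36$. If $\beta_0>0$ and $q=\frac12$, take $\varrho=1/(3\beta_0)$. In the units $P=2$, the hypothesis then reads $\epsilon\le\eta_0\varrho$, and Lemma \ref{lem:base} gives $\kappa<2/\beta_0^2=\delta/\beta^2$. In the other cases take any $\varrho>0$ with $\epsilon\le\eta_0\varrho$.

For large $\E$, the equation $\kappa_k=\kappa$ has exactly one positive root, by \eqref{kappak}. Let $k$ be the nearest multiple of $2\pi$. By \eqref{power}, we have $\E^{1/4}\lesssim k\lesssim\E^{1/2}$ and $\beta k\lesssim1$, so $\delta_k$ is comparable to $k^{-2}$. Moreover, there are $\gamma,\gamma'\in[0,1]$ and $\mu\in(0,\frac12]$ such that
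\begin{equation}\label{small}
\frac1k+\delta_k+|\kappa_k-\kappa|+\Big|\frac{\alpha^2k^2}{1+\alpha^2k^2}-\gamma\Big|+\Big|\frac{\beta^2k^2}{1+\beta^2k^2}-\gamma'\Big|\lesssim k^{-2\mu}.
\end{equation}
Indeed, at the exact root, each of $\alpha k$ and $\beta k$ is constant or tends to $0$ or $\infty$ like a power of $\E$. We use these $\gamma,\gamma'$ in Section \ref{sec:profile}.

A function of $(y,t,\vt)$ is identified with a function on $\T^2\times[0,T]$ through
\[
y=\nu\cdot x,\qquad\vt=kx_1+\omega t/\delta_k .
\]
Thus $\nabla=ke_1\partial_\vt+\nu\partial_y$, and the time derivative is $\omega\delta_k^{-1}\partial_\vt+\partial_t$. In this section, $O(k^{-r})$ denotes a bound in every $C^m$ norm in the variables $(y,t,\vt)$.

Choose a smooth closed curve $u_0:\R/\mathbb Z\to\R^2$ with $|u_0|\ge2$, with $u_0'\ne0$ everywhere, and with $u_0'=b_*$ on $[-\frac14,\frac14]$. We regard it as the velocity $u_0(y)$, and put $z_0=s(\Lambda u_0)$. Let $Q=[-\frac14,\frac14]\times[0,T]$. Choose $\chi\in C_c^\infty(\operatorname{int}Q)$ equal to $1$ on a nonempty open set $\mathcal O$. Then choose $\psi,\chi_1\in C_c^\infty(\mathcal O)$ such that $\psi\ge0$, $\psi\not\equiv0$, $\max\psi$ is small, and $\chi_1=1$ near $\supp\psi$. The amplitude is
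\[
a=\exp\Big(-\frac1{\psi+(\log k)^{-2}}\Big).
\]
It is small and positive, and it has three properties:
\begin{itemize}
\item $a\to a_\infty$ in $C^\infty$, where $a_\infty=e^{-1/\psi}$ on $\{\psi>0\}$ and $a_\infty=0$ elsewhere;
\item every derivative of $\log a$ is bounded by a power of $\log k$;
\item outside $\supp\psi$, we have $a=O(k^{-r})$ for every $r$.
\end{itemize}

\subsection{Approximate solutions of arbitrary order}

For a smooth profile $X(y,t)$ on $Q$, close to $X_*$, consider
\begin{equation}\label{ansatz}
u=\bar u+k^{-1}a\,\partial_\vt^{-1}W,\qquad z=\bar z+aZ,\qquad\bar u=u_0+\int_0^y(b-b_*)\,{\rm d}y' .
\end{equation}
Then $|u|\ge1$, so $F$ is smooth on the range of $u$, and
\[
\Lambda u=G_\nu b+a\big(GW+k^{-1}G_\nu\,a^{-1}\partial_y(a\,\partial_\vt^{-1}W)\big).
\]
Define the residuals
\[
\mathsf R_1=B\partial_tu+\Lambda^*z-F(u),\qquad\mathsf R_2=\delta L\partial_tz-M(\Lambda u-|\Lambda u|_\epsilon z).
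\]
By \eqref{kappak}, the three quantities
\begin{equation}\label{three}
(ka)^{-1}\Pi\mathsf R_1,\qquad a^{-1}\Pi\mathsf R_2,\qquad M^{-1}\langle\mathsf R_2\rangle
\end{equation}
equal the three expressions \eqref{prof} plus remainders.

Each term of the remainders contains one of the small factors in \eqref{small}. This factor multiplies a smooth function of $a$, of derivatives of $\log a$, and of finitely many derivatives and primitives of $X$. No negative power of $a$ remains. In the linear terms, $a^{-1}$ occurs only through conjugations such as $a^{-1}\partial_y(a\,\cdot)=\partial_y+\partial_y\log a$. In the terms $a^{-1}\Pi(|\Lambda u|_\epsilon z)$ and $a^{-1}\Pi F(u)$, it is cancelled by Taylor's formula, because $\Pi$ annihilates the value at $a=0$.

Applying $\mathcal S$ to \eqref{three} therefore gives $\mathcal G(X,a)-\mathcal R_k[X]$, where
\begin{equation}\label{rem}
\|\mathcal R_k[X]\|_{C^m}\le C_mk^{-\mu},\qquad\|\mathcal R_k[X]-\mathcal R_k[X']\|_{C^m}\le C_mk^{-\mu}\|X-X'\|_{C^{m+m_0}}
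\end{equation}
for a fixed $m_0$, and for $X,X'$ close to $X_*$ and bounded in $C^\infty$. The spare factor $k^{-\mu}$ from \eqref{small} has absorbed the logarithms.

Define $X^0=\Phi(a,0)$ and $X^{n+1}=\Phi(a,\mathcal R_k[X^n])$. For each fixed $n$ these profiles are defined when $k$ is large. By Remark \ref{rem:smooth}, \eqref{rem} and induction, $X^{n+1}-X^n=O(k^{-\mu(n+1)})$. Fix $n\ge1$ and take $X=X^n$. Then
\[
\mathcal G(X,a)-\mathcal R_k[X]=\mathcal R_k[X^{n-1}]-\mathcal R_k[X^n]=O(k^{-\mu n}).
\]
Since $\mathcal S^{-1}$ is a differential operator in $\vt$, we conclude that on $Q$
\begin{equation}\label{res}
\Pi\mathsf R_1=O(k^{1-\mu n}),\qquad\mathsf R_2=O(k^{-\mu n}).
\end{equation}
Moreover, $X\to\Phi(a_\infty,0)$ in $C^\infty$, and this limit does not depend on $n$.

\subsection{Extension to the torus}

With $u$ as in \eqref{ansatz}, define $u_\E=u_0+\chi(u-u_0)$ on the whole torus, and let $\bar w=\Lambda\langle u_\E\rangle$. If $\max\psi$ is small enough, then $|\bar w|$ and $|\Lambda u_\E|$ are bounded below and $|u_\E|\ge1$.

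For functions $\zeta(y,t)$, consider the affine differential operator
\[
\mathcal T\zeta=\big(\bar w-\delta M^{-1}L\partial_t\zeta\big)/|\bar w|_\epsilon ,
\]
whose fixed points solve the stress equation with strain rate $\bar w$. Its linear part has coefficients of size $O(\delta)=O(k^{-2})$. Hence $z^\flat=\mathcal T^n0$ satisfies $z^\flat-\mathcal Tz^\flat=O(k^{-2n})$.

On $\mathcal O\setminus\supp\psi$ the amplitude is negligible, so \eqref{res} gives $\bar z-\mathcal T\bar z=O(k^{-\mu n})$. It follows that on this set
\[
\bar z-z^\flat=(\bar z-\mathcal T^n\bar z)+(\mathcal T^n\bar z-\mathcal T^n0)=O(k^{-\mu n}).
\]
Put $z^{\rm app}=\chi_1(\bar z+aZ)+(1-\chi_1)z^\flat$. The pair $(u_\E,z^{\rm app})$ then satisfies \eqref{res} everywhere. Indeed, it agrees with \eqref{ansatz} near $\supp\psi$, while outside $\supp\psi$ every $\vt$-dependent term contains the factor $a$ and $z^{\rm app}=z^\flat+O(k^{-\mu n})$. Near $t=0$, we have $u_\E=u_0$ and $z^{\rm app}=z_0$.

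\subsection{Exact solutions and their limit}

Let $z_\E$ be the exact solution of \eqref{str} with velocity $u_\E$ and initial value $z_0$. This is a linear ODE in every $H^m(\T^2)$, so $z_\E$ is smooth on $[0,T]$. The difference $\tilde z=z_\E-z^{\rm app}$ satisfies
\[
\delta L\partial_t\tilde z+|\Lambda u_\E|_\epsilon M\tilde z=-\mathsf R_2,\qquad\tilde z(0)=0 .
\]
The second term is dissipative, so $\|\tilde z\|_{L^2}\lesssim\delta^{-1}\sup_t\|\mathsf R_2\|_{L^2}$, with no exponential factor. We have $\delta^{-1}\lesssim k^4$, and every derivative of $|\Lambda u_\E|_\epsilon$ is bounded by a power of $k$. We differentiate in $x$ and apply the same estimate inductively, and then use the equation for the time derivatives. This gives
\[
\|\tilde z\|_{C^m(\T^2\times[0,T])}\lesssim k^{N_m-\mu n},
\]
where $N_m$ does not depend on $n$.

Define $f_\E=B\partial_tu_\E+\Lambda^*z_\E-F(u_\E)$. Then $(u_\E,z_\E)$ solves \eqref{sys} exactly, and (i) holds. As $\E\to\infty$, the means $\langle u_\E\rangle$ and $\langle z^{\rm app}\rangle$ converge in $C^\infty$ to limits $u_\infty$ and $z_\infty$ that do not depend on $n$. Also $u_\E\to u_\infty$ uniformly. Since $\beta\to0$,
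\[
\langle\mathsf R_1\rangle\to f\coloneqq\partial_tu_\infty+\Lambda^*z_\infty-F(u_\infty)\quad\text{in }C^\infty .
\]
We have $f_\E=\langle\mathsf R_1\rangle+\Pi\mathsf R_1+\Lambda^*\tilde z$. For each $m$, the last two terms tend to zero in $C^m(\T^2\times[0,T])$ if $n$ is large enough. Letting $n$ increase sufficiently slowly with $\E$, we obtain (ii).

It remains to prove (iii). Where $\psi=0$, we have $z_\infty=s(\Lambda u_\infty)$. Where $\psi>0$, the pair $(\Lambda u_\infty,z_\infty)$ is the pair $(G_\nu b,\bar z)$ belonging to $\Phi(a_\infty,0)$. Since $a_\infty$ is small, \eqref{defect} and Lemma \ref{lem:base}(c) give
\begin{equation}\label{gap}
\int_0^T\!\!\int_{\T^2}\Lambda u_\infty\cdot\big(z_\infty-s(\Lambda u_\infty)\big)\ge\frac\Sigma2\int_0^T\!\!\int_{\T^2}a_\infty^2>0 .
\end{equation}
Suppose that $u_\infty$ solved \eqref{hib} with force $f$. Its stress would be $s(\Lambda u_\infty)$, because $\Lambda u_\infty$ vanishes nowhere. Hence $\Lambda^*(z_\infty-s(\Lambda u_\infty))=0$. Testing this identity with $u_\infty$ contradicts \eqref{gap}. The proof of Theorem \ref{thm:waves} is complete.\qed

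\section{Proof of Theorem \ref{thm:memory}}\label{sec:memory}

In this section $\epsilon=0$, and all fields depend only on $x=x_1$ and $t$. Let $\ell=|g|=\sqrt5/2$. We look for solutions of the form
\[
u=\delta Ue_1,\qquad z=(2\zeta_1,\zeta_2,0)/\sqrt5,
\]
and we put $W=\ell U_x$, $S=(4\zeta_1+\zeta_2)/5$ and $\rho=\zeta_1+\zeta_2$. Then $\Lambda^*z=-\ell S_xe_1$, and \eqref{str} with $\sigma_0=0$ becomes
\begin{equation}\label{zeta}
L\partial_t\zeta_1=W-|W|\zeta_1,\qquad L\partial_t\zeta_2=4(W-|W|\zeta_2),\qquad\zeta(0)=(\ell,0).
\end{equation}
In particular,
\begin{equation}\label{S}
L\partial_tS=\tfrac45(2W-\rho|W|).
\end{equation}

\subsection{A load beyond Hibler's limit}

Let $\psi(x)$ be the difference of two smooth nonnegative bumps with disjoint supports, chosen so that
\[
\int\psi=0,\qquad\max\tfrac12T^2\psi=\log2,\qquad\min\tfrac12T^2\psi=-5 .
\]
Then $|\psi|$ is smooth. Let $\Psi$ be periodic with $\Psi''=\psi$. Let $\bar\zeta$ be the smooth solution of \eqref{zeta} with $\bar W=t\psi$, and define $\bar S$ and $\bar\rho$ accordingly. The force is $f=-\ell\bar S_xe_1$. It is a gradient, and it vanishes at $t=0$.

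For $\alpha=0$, with $\varsigma=\frac12t^2|\psi|$,
\[
\bar\zeta=\begin{cases}\big(1+(\ell-1)e^{-\varsigma},\ 1-e^{-4\varsigma}\big)&\text{where }\psi\ge0,\\[2pt]
\big(-1+(\ell+1)e^{-\varsigma},\ -1+e^{-4\varsigma}\big)&\text{where }\psi\le0.\end{cases}
\]
Since $\ell-1<\frac18$, we have $|\bar\rho|<2$ on $\T\times[0,T]$. At time $T$,
\[
\max\bar S\ge1+\tfrac15\big(2(\ell-1)-\tfrac1{16}\big)>1.03,\qquad\min\bar S\le-1+\tfrac15\big(4(\ell+1)e^{-5}+e^{-20}\big)<-0.98 .
\]
The operators $L^{-1}$ are contractions on $C(\T)$ and converge strongly to the identity as $\alpha\to0$. By Gr\"onwall's inequality, $\bar\zeta$ converges uniformly as $\alpha\to0$. Hence there are $\alpha_*,\eta>0$ such that, for $0\le\alpha\le\alpha_*$,
\begin{equation}\label{ref}
|\bar\rho|\le2-2\eta,\qquad\osc_x\bar S(T)>2 .
\end{equation}

Suppose that Hibler's velocity for this force were zero. Then $\Lambda^*s=f$ for some $s$ with $|s|\le1$. Averaging the first component over $x_2$, we find that $\ell\bar S-\int g\cdot s\,{\rm d}x_2$ does not depend on $x_1$. Since $|g\cdot s|\le\ell$, this gives $\osc_x\bar S(t)\le2$ for almost every $t$, contradicting \eqref{ref}. So Hibler's ice moves.

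Part (ii) now follows. Let $\alpha=0$ and $U=t(\Psi'-\min\Psi')/\ell\ge0$. Then $(U,\bar\zeta)$ defines an exact solution of \eqref{sys} with force
\[
f_\E=f+\delta B\partial_tU\,e_1-F(\delta Ue_1).
\]
This force is smooth, because $U\ge0$, and $f_\E-f=O(\delta)$ in $C^\infty$.

\subsection{Stability of the loading path}

We turn to (i), so $\alpha\in(0,\alpha_*]$ is fixed and constants may depend on it. Norms without a subscript are $L^2(\T)$ norms. The momentum equation is
\begin{equation}\label{U}
\delta U_t=\ell(S-\bar S)_x-c\delta^2|U|U,\qquad U(0)=0 .
\end{equation}
Equations \eqref{zeta} and \eqref{U} form a locally Lipschitz ODE for $(U,\zeta)\in H^1\times H^2$. The $H^2\times H^3$ norm obeys a linear estimate as long as the solution exists. It therefore suffices to bound $U$ in $H^1$ and $\zeta$ in $L^\infty$, uniformly for small $\delta$.

Let $Y=W-\bar W$ and $R=S-\bar S-\delta\ell^{-2}\Psi$. By \eqref{S} and \eqref{U},
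\begin{equation}\label{YR}
\delta Y_t=\ell^2R_{xx}-2c\delta^2|U|W,\qquad\tfrac54LR_t=2Y-\rho|W|+\bar\rho|\bar W| .
\end{equation}
Define
\begin{gather*}
\Gamma=\tfrac12\big(W|W|-\bar W|\bar W|\big)-|\bar W|Y,\qquad\mathcal H_0=Y^2-\rho\Gamma,\qquad\mathcal H=\mathcal H_0-(\rho-\bar\rho)|\bar W|Y,\\
E=\int\mathcal H+\frac{25}{32\delta}\big(\|R_x\|^2+\alpha^2\|R_{xx}\|^2\big)+C_0\|\zeta-\bar\zeta\|^2 .
\end{gather*}
Note that $|\Gamma|\le\frac12Y^2$ and $E(0)\lesssim\delta$. Let $E_0$ denote the same expression as $E$, with $\mathcal H_0$ in place of $\mathcal H$. We work on the maximal interval on which
\begin{equation}\label{boot}
E\le1,\qquad\|\zeta-\bar\zeta\|_{L^\infty}\le\eta/2 .
\end{equation}
There $|\rho|\le2-\eta$, so $\mathcal H_0\ge\frac\eta2Y^2$. Since $|\bar W|\lesssim t$, a large fixed $C_0$ gives $|E-E_0|\le\frac t{2T}E_0$. Hence
\begin{equation}\label{equiv}
\|Y\|^2+\|\zeta-\bar\zeta\|^2\lesssim E,\qquad\int\mathcal H_0\le(1+t/T)E .
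\end{equation}
As $L^{-1}$ maps $L^2$ to $L^\infty$, equation \eqref{zeta} yields
\begin{equation}\label{zt}
\|\partial_t(\zeta-\bar\zeta)\|_{L^\infty}\lesssim E^{1/2}.
\end{equation}
Furthermore, $U_x$ is bounded in $L^2$ and $\ddt\int U=-c\delta\int|U|U$. So $U$ is bounded in $H^1$ when $\delta$ is small.

By \eqref{YR}, we have $\partial_Y\mathcal H=\frac54LR_t$. The chain rule gives
\[
\partial_t\mathcal H=\tfrac54(LR_t)Y_t+J-\rho_t\Gamma-\partial_t\big((\rho-\bar\rho)|\bar W|\big)Y,\qquad J=\rho\big(|\psi|W-\psi|W|\big).
\]
We insert the first equation of \eqref{YR} and integrate over $\T$. The term containing $R_{xx}$ cancels the time derivative of the second term of $E$. The drag contributes at most $C\delta E^{1/2}$. The last two terms, and the time derivative of $\|\zeta-\bar\zeta\|^2$, contribute at most $CE$, by \eqref{equiv} and \eqref{zt}. Thus
\[
E'\le CE+\delta^2+\int J .
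\]

The function $J$ vanishes unless $W\psi<0$. In that case $|W|\le|Y|$, so $|J|\lesssim|Y|$. Also, with $\rho'=-\rho\sgn\psi$,
\[
tJ=2\rho'|W||\bar W|,\qquad\mathcal H_0=\Big(1-\frac{\rho'}2\Big)W^2+\Big(1+\frac{\rho'}2\Big)\bar W^2+(2+\rho')|W||\bar W| .
\]
Since $|\rho'|\le2$, it follows that $J\le\mathcal H_0/t$. The constant in this inequality is $1$, which is what makes the argument close. Using \eqref{equiv}, we arrive at
\[
E'\le CE+\delta^2+\min\big(CE^{1/2},\,E/t\big).
\]
For $t\le\delta^{1/2}$, the first alternative gives $E\lesssim\delta$. For $t\ge\delta^{1/2}$, the second gives $E\lesssim\delta\cdot t/\delta^{1/2}\lesssim\delta^{1/2}$. By \eqref{zt}, $\|\zeta-\bar\zeta\|_{L^\infty}\lesssim\delta^{1/4}$. For small $\delta$, the bounds \eqref{boot} therefore hold on all of $[0,T]$, and $\|u\|_{H^1}=\delta\|U\|_{H^1}\lesssim\delta$. This proves (i).\qed

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

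In the units $P=2$, condition \eqref{cond} reads $\delta\le\frac12\beta^2\epsilon^2$. Put $w=\Lambda u$ and $r=z-s(w)$. Norms without a subscript are now $L^2(\T^2\times(0,T))$ norms, and constants depend only on $K$, $T$, $P$ and $F$.

\smallskip
\noindent\textbf{Energy estimate.} By \eqref{energy} and \eqref{drag},
\begin{equation}\label{e1}
\sup_t\big(\|u\|_{L^2}^2+\beta^2\|\nabla u\|_{L^2}^2\big)+\iint|u|^3+\iint|w|_\epsilon|z|^2\lesssim1 .
\end{equation}
The Gagliardo-Nirenberg inequality $\|u\|_{L^4}^4\lesssim\|u\|_{L^3}^3\|u\|_{H^1}$ then gives $\|F(u)\|^2\lesssim\beta^{-1}$.

\smallskip
\noindent\textbf{Distance from Hibler's stress.} Equation \eqref{str} can be written as
\[
\delta\partial_tr+|w|_\epsilon Mr=-\delta\,\partial_ts(w),\qquad\text{where }|\partial_ts(w)|\le|\partial_tw|/|w|_\epsilon .
\]
Since $M\ge I$, Young's inequality gives $\delta\partial_t|r|^2+|w|_\epsilon|r|^2\le\delta^2\epsilon^{-3}|\partial_tw|^2$. We integrate and use $\delta\le\frac12\beta^2\epsilon^2$ to obtain
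\begin{equation}\label{e2}
\|r\|\le\epsilon^{-1/2}\big\||w|_\epsilon^{1/2}r\big\|\le C\beta+\tfrac12\beta^2\|\partial_tw\| .
\end{equation}

\smallskip
\noindent\textbf{Estimate on the time derivative.} Testing \eqref{mom} with $\partial_tu$ yields
\[
\|\partial_tu\|^2+\beta^2\|\nabla\partial_tu\|^2+\int|w(T)|_\epsilon=\int|w(0)|_\epsilon-\iint r\cdot\partial_tw+\iint(F(u)+\tilde f)\cdot\partial_tu .
\]
By \eqref{e2} and \eqref{korn},
\[
\beta^2\|\nabla\partial_tu\|^2\le C\beta^{-1}+C\beta\|\nabla\partial_tu\|+\tfrac58\beta^2\|\nabla\partial_tu\|^2 .
\]
The last term can be absorbed, and this is where \eqref{cond} is decisive. We find $\|\nabla\partial_tu\|\lesssim\beta^{-3/2}$. Hence, by \eqref{e2},
\begin{equation}\label{e3}
\beta^2\|\nabla\partial_tu\|+\|r\|+\big\||w|_\epsilon^{1/2}r\big\|\lesssim\beta^{1/2}.
\end{equation}
In addition, $|w|_\epsilon\le\epsilon+|w|_\epsilon|s(w)|^2\le\epsilon+2|w|_\epsilon(|z|^2+|r|^2)$. So $\iint|w|_\epsilon\lesssim1$ by \eqref{e1} and \eqref{e3}, and the Cauchy-Schwarz inequality gives $\iint|r||w|\lesssim\beta^{1/2}$.

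\smallskip
\noindent\textbf{Comparison with Hibler's solution.} Let $s_*$ be the stress associated with $v$. By convexity,
\[
(s(w)-s_*)\cdot(w-\Lambda v)\ge\big(|w|_\epsilon-|w|_{\epsilon_*}\big)-\big(|\Lambda v|_\epsilon-|\Lambda v|_{\epsilon_*}\big)\ge-|\epsilon-\epsilon_*| .
\]
We subtract \eqref{hib} from \eqref{mom}, test with $u-v$, and use \eqref{drag}. This gives
\begin{align*}
\tfrac12\|u(t)-v(t)\|_{L^2}^2\le{}&\tfrac12\|u_0-v_0\|_{L^2}^2+\tfrac12\beta^2\|\nabla u_0\|_{L^2}^2+\beta^2\|\nabla\partial_tu\|\,\|\nabla v\|\\
&+\iint|r|\big(|w|+|\Lambda v|\big)+T|\epsilon-\epsilon_*|+\|\tilde f-f\|\,\|u-v\| .
\end{align*}
By Lemma \ref{lem:hib}, $\|\nabla v\|\lesssim1$. The second, third and fourth terms on the right are therefore $O(\beta^{1/2})$. Taking the supremum in $t$ and applying Young's inequality to the last term completes the proof.\qed

\section{Discussion and conclusion}\label{sec:concl}

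The EVP model has the same steady states as Hibler's model when $\epsilon>0$, and the Voigt regularisation makes it globally well-posed. We have shown that these two properties do not make it an approximation of Hibler's model. Regularising the momentum equation does, once $\E\beta^2\epsilon^2\ge P^2$. We close with some comments on the mechanism and on what remains open.

\paragraph{The role of the relaxation rates.}
Both counterexamples use the fact that the trace and the deviator of the stress relax at different rates, that is, $M\ne I$. If $M=I$, the dispersion relation of Section \ref{sec:lin} becomes $\lambda^2+d\lambda+\kappa_kh_0=0$, which has no unstable root. For $M=I$ and $\alpha=0$, the yield set is also invariant. Equal rates were proposed on numerical grounds in \cite{bouillon}. We do not know whether they suffice for convergence when $\beta=0$.

\paragraph{The scope of the counterexamples.}
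The force in Theorem \ref{thm:memory}(i) does not depend on $\E$. The forces in Theorem \ref{thm:waves} do, although they converge in $C^\infty$. Theorem \ref{thm:waves} thus excludes any error estimate that is continuous in the force, in a Sobolev norm of any order. We have not constructed a single $\E$-independent force for which convergence fails when $\epsilon>0$. The range $c_*<\mathcal L<1$ is also open.

\paragraph{Other formulations.}
Our results concern the formulation of \cite{hunke} with constant $\E$, as studied in \cite{bltt,bltt2}. They do not cover the variant of \cite{hunke2001}, in which the elastic modulus depends on the strain rate, or the pseudo-time iterations of \cite{lemieux,bouillon,kimmritz}.

\end{document}
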